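\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{corintro}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\SCap}{\mathrm{C}^{\S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE\bfseries Global Convergence of Iterated Mean Section Operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
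We prove that the iterates of the mean section operator $\M_j$, started at an arbitrary convex body in $\R^n$ with non-empty interior, converge up to homothety to the Euclidean ball. This holds for $j=2$ in every dimension, and for $3\le j\le n-3$ apart from two cases in dimensions six and seven. In particular, balls are the only periodic points, with no assumption of smoothness, symmetry, or closeness to the ball. In the stated range, this gives a global version of a local theorem of Brauner and Ortega-Moreno. The main new tool is a pinching estimate: for $j\ge3$ in this range, $\M_j$ contracts the deviation of the principal radii of curvature from being equal.
\end{abstract}

\section{Introduction}

Many constructions in geometric tomography turn lower dimensional information about a convex body into another convex body (see \cite{Gardner}). Such a construction can be repeated, and one expects that it gradually erases the shape of the body one started with. We confirm this expectation for averages of sections. Let $\K^n$ be the space of convex bodies (non-empty, compact, convex sets) in $\R^n$, $n\geq3$, and let $h(K,\cdot)$ be the support function of $K\in\K^n$. For $2\le j<n$, the \emph{$j$-th mean section body} of Goodey and Weil \cite{GW92} is given by
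\[
h(\M_jK,u)=\int_{\mathrm{AG}(n,j)}h(K\cap E,u)\,dE,\qquad u\in\S^{n-1}.
\]
Here $dE$ is a rigid motion invariant measure on the $j$-dimensional affine subspaces, and empty sections contribute zero. Up to a translation, $\M_j$ is a rotation equivariant Minkowski valuation of degree $n-j+1$. Goodey and Weil \cite{GW14} expressed it through area measures and the functions from Berg's solution \cite{Berg} of the Christoffel problem. For recent inequalities involving mean section bodies, see \cite{BOS}.

Interest in the fixed points of such operators stems from the class reduction technique of Schneider \cite{Sch87} and Lutwak \cite{Lutwak}. It shows that the minimizers in Petty's problem on the volume of projection bodies, and in its lower degree analogues, are fixed up to homothety by the square of the relevant operator. Petty's inequality itself has seen decisive progress recently (see, e.g., \cite{OpenAI}), but to know the minimizers is not to know all fixed points. Global results on those are rare. Weil \cite{Weil} treated polytopes under the projection body map, Kiderlen \cite{Kiderlen} treated valuations of degree one, and Milman, Shabelman, and Yehudayoff \cite{MSY} determined the periodic points of the intersection body operator.

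For Minkowski valuations of higher degree, the theory has been developed near the ball. Following Fish, Nazarov, Ryabogin, and Zvavitch \cite{FNRZ}, projection bodies were studied by Saroglou and Zvavitch \cite{SZ} and by Ivaki \cite{Iv17,Iv18}. Ortega-Moreno and Schuster \cite{OS} proved local uniqueness of fixed points for regular even Minkowski valuations, and Ortega-Moreno \cite{OM} proved local convergence of their iterates. The work closest to ours is that of Brauner and Ortega-Moreno \cite{BO}, who showed that balls are the only fixed points of $\M_j^2$ in some $C^2$ neighborhood of the unit ball $B^n$. Our main result describes the orbit of every convex body with interior points.

\begin{thmintro}\label{A}
Let $j=2$ or $3\le j\le n-3$, and if $j=3$, assume that $n\ge8$. Then for every $K\in\K^n$ with non-empty interior, there are $\alpha_k>0$ and $x_k\in\R^n$ such that
\[
\alpha_k\M_j^kK+x_k\to B^n\qquad\text{as }k\to\infty
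\]
in the Hausdorff metric.
\end{thmintro}

We call $K$ a \emph{periodic point} if $\M_j^kK$ is homothetic to $K$ for some $k\geq1$.

\begin{corintro}
For $n$ and $j$ as in Theorem~\ref{A}, the periodic points of $\M_j$ with non-empty interior are precisely the Euclidean balls. In particular, these are the only fixed points of $\M_j^2$ with non-empty interior.
\end{corintro}

The hypothesis on the interior is needed, since every ball of dimension at least $n-j+1$ is a fixed point. Theorem~\ref{A} does not cover the cases $j\in\{n-2,n-1\}$ with $j\geq 3$, nor $(n,j)=(6,3)$ and $(7,3)$. We leave these open (see Remark~\ref{rem:range}).

By the multiplier formula in \cite{BO}, the linearization of $\M_j$ at the ball has the eigenvalue $\frac{j-1}{n-1}$, which is close to one when $j$ is close to $n$. Estimates which lose a constant factor are therefore of little use. We work instead with a pointwise quantity, in the spirit of the pinching estimates of Hamilton \cite{Hamilton} and Huisken \cite{Huisken} for curvature flows. If $K$ is of class $C^2_+$ with principal radii of curvature $r_1\le\dots\le r_{n-1}$, put
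\[
\Lambda(K)=\max_{\S^{n-1}}\ \sum_{a=1}^{n-1}\Big(\frac{r_a}{r_1}-1\Big).
\]
This number is invariant under similarities and vanishes exactly for balls.

\begin{thmintro}\label{B}
Let $3\le j\le n-3$, and if $j=3$, assume that $n\ge8$. There is $\eta=\eta(n,j)<1$ such that for every $K$ of class $C^2_+$, the body $\M_jK$ is of class $C^2_+$ and
\[
\Lambda(\M_jK)\le\eta\,\Lambda(K).
\]
\end{thmintro}

Theorem~\ref{B} cannot be applied directly to a general body; for instance, no iterate of a polytope is strictly convex. We show that singularities nevertheless become negligible at a doubly exponential rate. For $r>0$, let $\omega(K,r)$ be the supremum, over all open spherical caps of radius $r$, of the diameter of the set of boundary points having an outer normal in the cap, divided by $\diam K$.

\begin{thmintro}\label{C}
Let $2\le j<n$ and let $K\in\K^n$ have non-empty interior. There is $\Gamma>0$ such that for all sufficiently large $k$ and all $r>0$,
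\begin{equation}\label{eq:C}
\omega(\M_j^kK,r)\le\exp(-2^k/\Gamma)+e^{\Gamma k}r.
\end{equation}
If $K$ is a periodic point, then $K$ is of class $C^2_+$.
\end{thmintro}

For $j\geq3$, Theorem~\ref{A} follows from Theorems~\ref{B} and \ref{C}. For $j=2$, we replace Theorem~\ref{B} by an integral inequality which, at a fixed point, reverses an Aleksandrov--Fenchel inequality.

Section~\ref{sec:bg} fixes notation and lists the results we quote. In Section~\ref{sec:curv}, we compute the radii of curvature of mean section bodies and prove Theorem~\ref{B}. Section~\ref{sec:reg} contains the proof of Theorem~\ref{C}, and Section~\ref{sec:conv} that of Theorem~\ref{A}. Three technical lemmas are proved in the appendix.

\section{Background Material}\label{sec:bg}

Our general references are the books of Schneider \cite{Schneider} and of Schneider and Weil \cite{SW}. Throughout, $2\le j<n$ and
\[
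m=n-1,\qquad c=n-j,\qquad d=j-2,\qquad i=c+1,\qquad\text{so that}\quad m=c+d+1=i+d.
\]
Unless stated otherwise, $C$ is a positive constant depending only on $n$ and $j$, whose value may change from one occurrence to the next.

\paragraph{Convex geometry.}
We write $\K^n_n$ for the set of bodies with non-empty interior, $V_l$ for the intrinsic volumes, and $S_l(K,\cdot)$ for the area measures. The latter annihilate linear functions and are defined locally: if two support functions agree on an open subset of $\S^{n-1}$, then so do the area measures. The \emph{support set} $F(K,u)$ consists of the points of $K$ with outer normal $u$. Its support function is the directional derivative of $h(K,\cdot)$ at $u$.

Let $\SCap_r(u)$ be the set of unit vectors at an angle less than $r$ from $u$. Firey \cite{Firey} proved that for $K\in\K^n$ and $1\le l\le m$,
\begin{equation}\label{eq:firey}
S_l(K,\SCap_r(u))\le C(\diam K)^l\,r^{m-l}.
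\end{equation}
For $K,L\in\K^n_n$, Minkowski's inequality states that $V(L,K[n-1])^n\ge V_n(L)V_n(K)^{n-1}$, with equality only for homothetic bodies. Put $W_l(K)=V_l(K)/V_l(B^n)$. By the Aleksandrov--Fenchel inequality, $W_l(K)^{1/l}$ is non-increasing in $l$. Moreover, $W_m(K)=W_1(K)^m$ holds for $K\in\K^n_n$ only if $K$ is a ball.

We write $L\preceq K$ if $K$ contains a translate of $L$. For $K,L\in\K^n_n$, define
\[
\dist(K,L)=\log\inf\{t/s:\ s,t>0,\ sL\preceq K\preceq tL\}.
\]
This is a metric on homothety classes. Theorem~\ref{A} asserts that $\dist(\M_j^kK,B^n)\to0$.

\paragraph{Elementary symmetric functions.}
Let $\sigma_l$ be the $l$-th elementary symmetric function. We write $\sigma_l(r|ab\dots)$ if the variables $r_a,r_b,\dots$ are omitted. For $k$ positive variables, Newton's inequalities give
\begin{equation}\label{eq:newton}
\frac{\sigma_l}{\sigma_{l-1}}\le\frac{k-l+1}{l}\cdot\frac{\sigma_1}{k},\qquad1\le l\le k+1.
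\end{equation}
Let $H$ be a symmetric operator with eigenvalues $r_a$, and use coordinates with respect to an orthonormal eigenbasis. Put $\sigma=\sigma_i(r)$, $n_a=r_a\sigma_c(r|a)$, and $n_{ab}=r_ar_b\sigma_{c-1}(r|ab)$, and define
\[
N(y,z)=\sum_an_ay_az_a,\qquad R(y\wedge z)=\sum_{a<b}n_{ab}(y_az_b-y_bz_a)^2.
\]
Both forms depend polynomially on $H$. We have $\tr N=i\sigma$ and $\sum_{b\ne a}n_{ab}=c\,n_a$.

Write $[z_1,\dots,z_l]=\det(\langle Hz_a,z_b\rangle)_{a,b}$. In a symbol such as $[Z]$ or $[Z,w]$, a subspace $Z$ stands for an orthonormal basis of it. If $z_1,\dots,z_{c-1}$ are independent standard Gaussian vectors, then the Cauchy--Binet formula shows that $[y,z_1,\dots,z_{c-1},w]$ has mean $(c-1)!\,R(y\wedge w)$. In terms of invariant probability measures, this gives
\begin{equation}\label{eq:gram}
\int_{\substack{\dim Z=c\\ y\in Z}}[Z,w]\,dZ=C\,\frac{R(y\wedge w)}{|y|^2},
\qquad
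\int_{\substack{\dim G=i\\ y,w\in G}}[G]\,dG=C\,\frac{R(y\wedge w)}{|y\wedge w|^2}.
\end{equation}

\paragraph{Differential geometry.}
Suppose that $h=h(K,\cdot)$ is $C^2$ away from the origin. Its Hessian $D^2h(v)$ annihilates $v$, and the eigenvalues on $v^\perp$ are the principal radii of curvature. If they are everywhere positive, then $K$ is of class $C^2_+$. The measure $S_l(K,\cdot)$ has the density $\binom ml^{-1}\sigma_l(D^2h)$. From now on, $\sigma$, $N$, $R$, and $[\,\cdot\,]$ refer to $H=D^2h$, and a subscript indicates the point of evaluation when necessary.

For smooth $h$, the tensor $D^2h$ on the sphere satisfies the Codazzi equations. Hence its Newton tensor $T=\sigma\,\mathrm{Id}-N$ is divergence free \cite{Reilly}. By approximation, this holds weakly for $h\in C^2$. Note that $\tr T=d\sigma$.

\begin{lem}\label{lem:umbilic}
If the bodies $L_k$ are of class $C^2_+$ and $\Lambda(L_k)\to0$, then $\dist(L_k,B^n)\to0$.
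\end{lem}

\paragraph{Mean section operators.}
We abbreviate $\M=\M_j$ and normalize $dE$ so that $\M B^n=B^n$. The operator $\M$ is homogeneous of degree $i$ and maps translates to translates. If $L\subseteq K$, then
\begin{equation}\label{eq:mono}
h(\M K,\cdot)\ge h(\M L,\cdot)+\int_{\{E:\,E\cap L=\emptyset\}}h(K\cap E,\cdot)\,dE,
\end{equation}
and the last term is a support function. Thus $L\preceq K$ implies $\M L\preceq\M K$. It follows that $\M$ preserves $\K^n_n$ and that
\begin{equation}\label{eq:lip}
\dist(\M K,\M L)\le i\,\dist(K,L).
\end{equation}
By Crofton's formula, $W_1(\M K)=W_i(K)$. If $L$ lies in an $i$-dimensional subspace $G$, then almost all of its non-empty sections are chords. The chords of a given direction integrate to a segment of length $V_i(L)$, so $\M L$ is a translate of $CV_i(L)(B^n\cap G)$.

Berg's function $g_j\in C^\infty[-1,1)$ satisfies
\begin{equation}\label{eq:berg}
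(1-t^2)g_j''+(j-1)(g_j-tg_j')=-\ell t
\end{equation}
for some $\ell>0$ (see \cite{Berg,BO}). Goodey and Weil \cite{GW14} proved that for $K\in\K^n_n$, up to a linear function of $u$,
\begin{equation}\label{eq:GW}
h(\M K,u)=C\int_{\S^{n-1}}g_j(\langle u,v\rangle)\,S_i(K,dv).
\end{equation}

\section{Curvature of Mean Section Bodies}\label{sec:curv}

\subsection{Integral Representations}

In this subsection, we derive two formulas for the Hessian of $h(\M K,\cdot)$. The first involves only the area measure of $K$, while the second has a non-negative integrand. For $-1\le t<1$ and $l=0,1,2$, let
\[
I_l(t)=\int_0^\infty\frac{\rho^l\,d\rho}{(1-2\rho t+\rho^2)^{(j+2)/2}},
\]
and define
\[
p_0=(1-t^2)I_0,\qquad p_1=(1-t^2)I_1,\qquad p_2=(j-1)(1-t^2)I_2.
\]

\begin{lem}\label{lem:kernels}
The functions $I_l$ are positive and increasing, $p_l(\cos\theta)\le C\theta^{1-j}$, and $I_0$ has positive Taylor coefficients at zero. Moreover,
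\begin{gather}
p_2-p_0=d\,t\,p_1,\qquad(1-t^2)p_1'=p_2,\qquad(d+1)p_1^2\le p_0p_2,\label{eq:k1}\\
(1-t^2)I_0'=1+(j+1)tI_0,\qquad g_j''=-\ell I_0.\label{eq:k2}
\end{gather}
\end{lem}

Fix orthonormal vectors $u$ and $w$. Write $v\in\S^{n-1}\setminus\{\pm u\}$ as $v=u\cos\theta+\xi\sin\theta$, where $0<\theta<\pi$ and $\xi\in\S^{n-1}\cap u^\perp$, and put
\[
t=\cos\theta,\qquad x=\langle\xi,w\rangle,\qquad\tau=\xi\cos\theta-u\sin\theta,\qquad e=w-x\xi.
\]
The vectors $\tau$ and $e$ are orthogonal and tangent to the sphere at $v$, with $|\tau|=1$ and $|e|^2=1-x^2$. Since $D^2h(v)v=0$, we have
\begin{equation}\label{eq:wedge}
R_v(u\wedge w)=(1-t^2)R_v(\tau\wedge e).
\end{equation}
Below, integrals with respect to $dv$ are over $\S^{n-1}$, and the $p_l$ are evaluated at $t$.

\begin{lem}\label{lem:div}
If $K$ has a $C^2$ support function and $\chi\in C^1[-1,1]$, then
\begin{equation}\label{eq:div}
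\int\big(p_2\chi(x)N(\tau,\tau)-p_1\chi'(x)N(\tau,e)\big)\,dv=\int p_0\chi(x)\sigma\,dv.
\end{equation}
\end{lem}

\begin{proof}
Consider the vector field $X=p_1\sin\theta\,\chi(x)\,\tau$. On the sphere, $\nabla\theta=\tau$, $\nabla x=e/\sin\theta$, and $\nabla\tau=\cot\theta\,(\mathrm{Id}-\tau\otimes\tau)$. By \eqref{eq:k1}, we have $\frac{d}{d\theta}(p_1\sin\theta)=tp_1-p_2$. Hence
\[
\nabla X=\chi\,tp_1\,\mathrm{Id}-\chi\,p_2\,\tau\otimes\tau+\chi'p_1\,e\otimes\tau .
\]
Using $\tr T=d\sigma$ and \eqref{eq:k1} again, we obtain
\[
\langle T,\nabla X\rangle=\chi\big(p_2N(\tau,\tau)-p_0\sigma\big)-\chi'p_1N(\tau,e).
\]
The field $X$ is $O(\theta^{2-j})$ at $u$ and tends to zero at $-u$. Since $j<n$, no boundary terms arise at these two points. As $T$ is divergence free, $\int\langle T,\nabla X\rangle\,dv=0$.
\end{proof}

\begin{prop}\label{prop:rep}
Let $K\in\K^n_n$. The measure $S_1(\M K,\cdot)$ has the density
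\begin{equation}\label{eq:S1}
u\mapsto C\int p_0(\langle u,v\rangle)\,S_i(K,dv).
\end{equation}
If $S_i(K,\cdot)$ has a bounded density, then $\M K$ has a $C^2$ support function. If $K$ has a $C^2$ support function, then, with a constant $\gamma=\gamma(n,j)>0$,
\begin{align}
\langle D^2h(\M K,u)w,w\rangle&=\gamma\int p_0\big(1-(d+1)x^2\big)\sigma\,dv\label{eq:rep1}\\
&=\gamma\int p_2\,R(\tau\wedge e)\,dv,\label{eq:rep2}\\
\tr D^2h(\M K,u)&=\gamma c\int p_0\sigma\,dv.\label{eq:trace}
\end{align}
\end{prop}

\begin{proof}
Extend $g_j(\langle\cdot,v\rangle)$ to a function homogeneous of degree one. By \eqref{eq:berg} and \eqref{eq:k2}, its second derivative at $u$ in direction $w$ is
\[
g_j-tg_j'+(1-t^2)x^2g_j''=\frac{\ell}{d+1}\Big(p_0\big(1-(d+1)x^2\big)-t\Big).
\]
The first and second derivatives are $O(\theta^{2-j})$ and $O(\theta^{1-j})$, so the kernel belongs to $W^{2,1}(\S^{n-1})$. We may thus differentiate \eqref{eq:GW} under the integral sign, in the weak sense. The term $t$ integrates to zero. If $S_i(K,\cdot)$ has a bounded density, the resulting integrals are continuous. This gives the $C^2$ regularity and \eqref{eq:rep1}. When $w$ runs through an orthonormal basis of $u^\perp$, the numbers $x^2$ sum to one, which yields \eqref{eq:S1} and \eqref{eq:trace}.

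For \eqref{eq:rep2}, we may assume that $K$ is of class $C^2_+$, by approximating it with $K+\varepsilon B^n$. Let $Z$ be a $c$-dimensional subspace with $Z\cap\operatorname{span}\{u,w\}=\{o\}$. Since $j\ge2$, almost every $Z$ has this property. For $z$ in the relative interior of the projection $K|Z$, convex duality gives
\[
h\big(K\cap(Z^\perp+z),u\big)=\min_{y\in Z}\big(h(K,u+y)-\langle z,y\rangle\big).
\]
The minimizer is determined by $z=\nabla h(K,u+y)|Z$. The map $y\mapsto z$ is a diffeomorphism from $Z$ onto the relative interior of $K|Z$, with Jacobian $[Z]_{u+y}$. By the implicit function theorem, the second derivative of the minimum in direction $w$ is the Schur complement $[Z,w]_{u+y}/[Z]_{u+y}$. Integrating over $z$ and $Z$, we find
\begin{equation}\label{eq:sections}
\langle D^2h(\M K,u)w,w\rangle=C\int\!\!\int_Z[Z,w]_{u+y}\,dy\,dZ.
\end{equation}
To justify the differentiation, integrate twice along the line $u+\R w$ and apply Tonelli's theorem. This gives \eqref{eq:sections} almost everywhere on the line, and the next computation shows that its right hand side is continuous.

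We have $R_{u+y}(y\wedge w)=R_{u+y}(u\wedge w)$. By the Blaschke--Petkantschin formula and \eqref{eq:gram}, the right hand side of \eqref{eq:sections} equals
\[
C\int_{\R^n}|y|^{-j-2}R_{u+y}(u\wedge w)\,dy
=C\int\Big(\int_0^\infty\frac{\rho^{j-2}\,d\rho}{|\rho v-u|^{j+2}}\Big)R_v(u\wedge w)\,dv.
\]
Here we put $u+y=\rho v$ and used that $R$ is homogeneous of degree $-i$. The substitution $\rho\mapsto1/\rho$ turns the inner integral into $I_2(t)$. By \eqref{eq:wedge}, this proves \eqref{eq:rep2} with some constant $\gamma'$ in place of $\gamma$.

Finally, sum over an orthonormal basis of $u^\perp$. The terms $R(\tau\wedge e)$ add up to $cN(\tau,\tau)$. Hence \eqref{eq:trace} and \eqref{eq:div} with $\chi=1$ show that $\gamma'=\gamma$.
\end{proof}

\begin{lem}\label{lem:lower}
If $K$ has a $C^2$ support function and $sB^n\subseteq K\subseteq B^n$ with $s>0$, then all radii of curvature of $\M K$ are at least $C^{-1}s^n$. In particular, $\M K$ is of class $C^2_+$.
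\end{lem}

\begin{proof}
Let $G$ be an $i$-dimensional subspace containing $u$ and $w$, and let $z\in G^\perp$ with $0<|z|\le s/2$. The convex function $y\mapsto h(K,z+y)$ on $G$ is at most $s/2$ at the origin and at least $s$ on the unit sphere. Thus its gradient maps the unit ball of $G$ onto a set containing the open ball of radius $s/2$. Integrating the Jacobian over $y$ and $z$ gives $\int_{2B^n}[G]_y\,dy\ge C^{-1}s^n$. Averaging over $G$ by \eqref{eq:gram} and using homogeneity, we obtain $\int R_v(u\wedge w)\,dv\ge C^{-1}s^n$. Since $I_2\ge I_2(-1)>0$, the claim follows from \eqref{eq:rep2} and \eqref{eq:wedge}.
\end{proof}

\subsection{Pinching}

We now compare the two representations. The pinching hypothesis enters only through the following algebraic lemma.

\begin{lem}\label{lem:alg}
Let $d\ge1$ and $\Lambda\ge0$. Let $H$ be a positive definite operator on $\R^m$ whose trace is at most $m+\Lambda$ times its least eigenvalue. Denote by $\nu$ the least eigenvalue of $N$, and put
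\[
\varrho=1+\frac{\Lambda}{m-2},\qquad\alpha=\frac{c}{c+d\varrho},\qquad
\beta=\frac{d\,\min\{i\Lambda,\ m-1+\Lambda\}}{m(m-1)+d\Lambda}.
\]
Then for every unit vector $\tau$ and every $e\perp\tau$,
\begin{align}
R(\tau\wedge e)&\ge\alpha\big(|e|^2N(\tau,\tau)+N(e,e)-\nu|e|^2\big),\label{eq:alg1}\\
N(\tau,\tau)-\nu&\le\beta\sigma.\label{eq:alg2}
\end{align}
\end{lem}

\begin{proof}
By scaling, assume that $r_1=1$ is the least eigenvalue. Since $n_a-n_1=(r_a-1)\sigma_c(r|1a)\ge0$, we have $\nu=n_1$. We claim that
\begin{equation}\label{eq:pairs}
n_{ab}\ge\alpha(n_a+n_b-n_1),\qquad a\ne b.
\end{equation}
For $b\ne1$, inequality \eqref{eq:newton} gives $\sigma_c(r|1b)\le\frac{d\varrho}{c}\,\sigma_{c-1}(r|1b)$. Therefore
\[
n_b=r_b\big(\sigma_{c-1}(r|1b)+\sigma_c(r|1b)\big)\le n_{1b}/\alpha,
\]
which is \eqref{eq:pairs} for $a=1$. Now let $1,a,b$ be distinct. As $\frac{d-1}{m-3}\le\frac{d}{m-2}$, inequality \eqref{eq:newton} also gives $\sigma_c(r|1ab)\le\frac{d\varrho}{c}\,\sigma_{c-1}(r|1ab)$. Since $r_b\ge1$,
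\begin{align*}
n_a-n_1&=(r_a-1)\big(r_b\sigma_{c-1}(r|1ab)+\sigma_c(r|1ab)\big)\\
&\le(r_a-1)\,r_b\,\sigma_{c-1}(r|1ab)/\alpha=(n_{ab}-n_{1b})/\alpha .
\end{align*}
Adding the estimates for $n_b$ and $n_a-n_1$ proves \eqref{eq:pairs}. To obtain \eqref{eq:alg1}, multiply \eqref{eq:pairs} by $(\tau_ae_b-\tau_be_a)^2$ and sum over $a<b$.

Next, $\sigma=n_1+\sigma_i(r|1)$, and \eqref{eq:newton} gives $\sigma_i(r|1)\le\frac di\big(1+\frac{\Lambda}{m-1}\big)n_1$. Hence
\[
\frac\nu\sigma\ge\frac{i(m-1)}{m(m-1)+d\Lambda}.
\]
The left hand side of \eqref{eq:alg2} is at most $\tr N-m\nu=i\sigma-m\nu$. It is also at most $\sigma-\nu$, because $n_a\le\sigma$. Inserting the lower bound for $\nu$ into these two expressions gives \eqref{eq:alg2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The hypothesis means that either $c\ge3$ and $d\ge2$, or $c\ge5$ and $d=1$. In both cases,
\begin{equation}\label{eq:range}
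(c-2)d(d+1)>m-2\qquad\text{and}\qquad(d+1)i+m-1\le(c-2)(d+1)m.
\end{equation}
Indeed, the first inequality reads $d^2>2$ for $c=3$ and $c>4$ for $d=1$, and it persists when $c$ is increased. The second reads $d^2\geq3$ for $c=3$ and is immediate for $c\ge4$.

By Lemma~\ref{lem:lower}, $\M K$ is of class $C^2_+$. Let $\Lambda=\Lambda(K)$ and apply Lemma~\ref{lem:alg} to $D^2h(K,v)$ at every $v$. The form $N-\nu\,\mathrm{Id}$ is positive semidefinite. Evaluating it on $e-(p_1x/p_2)\tau$ and using \eqref{eq:alg2} and \eqref{eq:k1}, we obtain
\begin{align*}
p_2\big(N(e,e)-\nu|e|^2\big)&\ge2p_1xN(\tau,e)-\frac{p_1^2}{p_2}x^2\big(N(\tau,\tau)-\nu\big)\\
&\ge2p_1xN(\tau,e)-\frac{\beta}{d+1}\,p_0x^2\sigma .
\end{align*}
Combine this with \eqref{eq:alg1} and integrate. Identity \eqref{eq:div} with $\chi=1-x^2$ then yields
\begin{equation}\label{eq:key}
\int p_2R(\tau\wedge e)\,dv\ge\alpha\int p_0\Big(1-x^2-\frac{\beta}{d+1}x^2\Big)\sigma\,dv .
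\end{equation}

Define $\Lambda'$ by $\tr D^2h(\M K,u)=(m+\Lambda')\langle D^2h(\M K,u)w,w\rangle$. Then $\Lambda(\M K)$ is the maximum of $\Lambda'$ over all $u$ and $w$. By Proposition~\ref{prop:rep},
\[
\frac{\int p_2R(\tau\wedge e)\,dv}{\int p_0\sigma\,dv}=\frac{c}{m+\Lambda'},\qquad
\frac{\int p_0x^2\sigma\,dv}{\int p_0\sigma\,dv}=\frac{d+1+\Lambda'}{(d+1)(m+\Lambda')}.
\]
Put $\varepsilon=\beta/(d(d+1))$, and note that $0\le\varepsilon\le\frac12$. After substituting these two quotients, \eqref{eq:key} becomes
\[
(1-\varepsilon)(d+1+\Lambda')\le(d+1)\varrho .
\]
Since $m-2=(d+1)+(c-2)$, this is equivalent to
\begin{equation}\label{eq:gain}
(1-\varepsilon)(\Lambda-\Lambda')\ge\frac{c-2}{m-2}\,\Lambda-\varepsilon(d+1+\Lambda).
\end{equation}
To bound the last term, use the first entry of the minimum in $\beta$ for $\varepsilon(d+1)$, and the second for $\varepsilon\Lambda$. With the second inequality in \eqref{eq:range}, this gives
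\[
\varepsilon(d+1+\Lambda)\le\Lambda\,\frac{(d+1)i+m-1+\Lambda}{(d+1)\big(m(m-1)+d\Lambda\big)}
\le\Lambda\max\Big\{\frac{c-2}{m-1},\frac1{d(d+1)}\Big\}.
\]
By the first inequality in \eqref{eq:range}, the maximum equals $\frac{c-2}{m-2}-\delta$ for some $\delta=\delta(n,j)\in(0,1)$. Now \eqref{eq:gain} gives $\Lambda'\le(1-\delta)\Lambda$.
\end{proof}

\begin{rem}\label{rem:range}
The factor $c-2$ in \eqref{eq:gain} is why the argument stops at $j=n-3$. For $(n,j)=(6,3)$ and $(7,3)$, the first inequality in \eqref{eq:range} fails. We know of no counterexample to Theorem~\ref{A} in any of the excluded cases.
\end{rem}

\section{Regularity of Iterates}\label{sec:reg}

In this section, $2\le j<n$ is arbitrary. We start with rough bounds on the shape of a mean section body.

\begin{lem}\label{lem:shape}
For every $K\in\K^n_n$:
\begin{enumerate}
\item[\upshape(i)] $\dist(\M K,B^n)\le\dist(K,B^n)+C$;
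\item[\upshape(ii)] $(\diam\M K)^i\le C\diam\M^2K$;
\item[\upshape(iii)] if $j=2$, then $e^{\dist(K,B^n)}\le C\,V_n(\M K)/V_n(K)^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_1\ge\dots\ge a_n$ be the semi-axes of the John ellipsoid of $K$, and put $b_l=a_1\cdots a_ca_l$ for $l\ge i$. Since $W_1(\M K)=W_i(K)$, we have $\diam\M K\le Cb_i$. For each $l\geq i$, the body $K$ contains an $i$-dimensional ellipsoid with semi-axes $a_1,\dots,a_c,a_l$. So $\M K$ contains a ball of radius $C^{-1}b_l$ parallel to that ellipsoid. Taking the Minkowski average over $l$, we see that $\M K$ contains a box whose side lengths are $C^{-1}$ times
\[
\underbrace{b_i,\dots,b_i}_{i\text{ times}},\ b_{i+1},\dots,b_n .
\]
As $b_i/b_n\le a_1/a_n$, this gives (i). It also gives $W_1(\M^2K)=W_i(\M K)\ge C^{-1}b_i^i$, and hence (ii). For $j=2$, it yields $V_n(\M K)/V_n(K)^{n-1}\ge C^{-1}a_1\cdots a_{n-2}/a_n^{n-2}\geq C^{-1}a_1/a_n$, which is (iii).
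\end{proof}

\subsection{Support Sets}

\begin{lem}\label{lem:face}
For $K\in\K^n_n$ and $u\in\S^{n-1}$, the set $F(\M K,u)$ is a translate of $\M F(K,u)$.
\end{lem}

\begin{proof}
Taking directional derivatives at $u$ in the definition of $\M K$ gives
\[
h(F(\M K,u),\cdot)=\int h(F(K\cap E,u),\cdot)\,dE .
\]
If $E$ meets $F(K,u)$, then $F(K\cap E,u)=F(K,u)\cap E$. It remains to show that $F(K\cap E,u)$ is a single point for almost every other $E$ meeting $K$. Cutting by one hyperplane at a time, we reduce this to the case where $E$ is a hyperplane.

Let $K_s=\{y\in u^\perp:y+su\in K\}$ be non-empty for $s_0\le s\le s_1$. Up to a null set, we may assume that $E$ meets the interior of $K$ and has the form
\[
E=\{y+su:\ y\in u^\perp,\ \langle y,z\rangle+as=b\},\qquad z\in\S^{n-1}\cap u^\perp,\quad a,b\in\R.
\]
If $E$ misses $F(K,u)$, then the largest height $s$ attained in $K\cap E$ lies in $(s_0,s_1)$, and $E$ supports the slice at this height. After changing the sign of $(z,a,b)$ if necessary, we have
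\[
b=h(K_s,z)+as\qquad\text{and}\qquad F(K\cap E,u)=F(K_s,z)+su.
\]
For each $s$, the set $F(K_s,z)$ is a point for almost all $z$. By Fubini's theorem, for almost every $z$ it is a point for all $s$ outside a null set. The function $s\mapsto h(K_s,z)+as$ is concave, hence locally Lipschitz on $(s_0,s_1)$. It therefore maps this null set to a null set of values $b$.
\end{proof}

\begin{prop}\label{prop:faces}
For every $K\in\K^n_n$, there is $\varepsilon>0$ such that for all $k\ge0$ and $u\in\S^{n-1}$,
\[
\diam F(\M^{k+1}K,u)\le(1+\varepsilon)^{-i^k}\diam\M^{k+1}K .
\]
\end{prop}

\begin{proof}
Assume that $2sB^n\subseteq K\subseteq B^n$ with $s>0$. Then $F=F(K,u)$ lies in $A_u=\{y\in B^n:\langle y,u\rangle\ge2s\}$. The flats that meet the interior of $sB^n$ and miss $A_u$ form a non-empty open set. So the Minkowski integral of $sB^n\cap E$ over these flats has a positive inradius $s'$, which by symmetry does not depend on $u$. Since $\M F\preceq B^n$, inequality \eqref{eq:mono} gives
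\[
(1+s')\M F\preceq\M F+s'B^n\preceq\M K.
\]
Applying $\M^k$ yields $(1+s')^{i^k}\M^{k+1}F\preceq\M^{k+1}K$. By Lemma~\ref{lem:face}, $\M^{k+1}F$ is a translate of $F(\M^{k+1}K,u)$, and the claim follows with $\varepsilon=s'$.
\end{proof}

\subsection{Small Caps}

Let $F_r(K,u)$ be the union of the sets $F(K,v)$ with $v\in\SCap_r(u)$, so that
\[
\omega(K,r)=\sup_u\frac{\diam F_r(K,u)}{\diam K}\le1 .
\]
By compactness, $\omega(K,r)$ tends to $\max_u\diam F(K,u)/\diam K$ as $r\to0$.

\begin{lem}\label{lem:caps}
Let $K\in\K^n_n$ and $u\in\S^{n-1}$. Then
\begin{align}
S_l(K,\SCap_r(u))&\le C\big(\diam F_r(K,u)\big)^lr^{m-l},&&r>0,\ 1\le l\le m,\label{eq:cap1}\\
\diam F_r(K,u)&\le Cr^{1-m}S_1(K,\SCap_{4r}(u)),&&0<r\le\tfrac1{10}.\label{eq:cap2}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{C}]
Write $\omega_k(r)=\omega(\M^kK,r)$. We first show that for $k\ge1$ and $r>0$,
\begin{equation}\label{eq:rec}
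\omega_{k+1}(r)\le C_0\sum_{l\ge0}2^{-l}\omega_k(2^lr)^2,
\end{equation}
where $C_0\geq1$ depends only on $n$ and $j$. For $r\ge\frac1{10}$, this is trivial if $C_0$ is large, since $\omega_k(\rho)=1$ for $\rho>\pi$. Let $r<\frac1{10}$, and let $L$ be the dilate of $\M^kK$ with diameter one. By Lemma~\ref{lem:kernels}, the integral of $p_0(\langle\cdot,v\rangle)$ over $\SCap_{4r}(u)$ is at most $Cr^m(r+\theta)^{1-j}$, where $\theta$ is the angle between $u$ and $v$. Thus \eqref{eq:cap2}, \eqref{eq:S1}, and \eqref{eq:cap1} give
\[
\diam F_r(\M L,u)\le Cr\sum_{l\ge0}(2^lr)^{1-j}S_i(L,\SCap_{2^lr}(u))\le C\sum_{l\ge0}2^{-l}\omega_k(2^lr)^i,
\]
where we used $m-i=j-2$. Since $i\ge2$, and $\diam\M L\ge C^{-1}$ by Lemma~\ref{lem:shape}(ii), this proves \eqref{eq:rec}.

Suppose that $\omega_k(r)\le\delta+Ar$ for all $r$. Then $\omega_k(r)^2\le2\delta^2+2\min\{1,Ar\}^2$. Moreover, $\sum_l2^{-l}\min\{1,2^lAr\}^2\le4Ar$. With $C_1=8C_0$, inequality \eqref{eq:rec} therefore gives
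\[
\omega_{k+1}(r)\le C_1\delta^2+C_1Ar .
\]
By Proposition~\ref{prop:faces}, there is $k_0\geq1$ with $\lim_{r\to0}\omega_{k_0}(r)<1/(2C_1)$. Hence $\omega_{k_0}(r)\le1/(2C_1)+Ar$ for some $A$ and all $r$. By induction,
\[
\omega_{k_0+l}(r)\le2^{-2^l}/C_1+C_1^lAr,\qquad l\ge0,
\]
which implies \eqref{eq:C}.

Now let $K$ be periodic, and let the implied constants depend on $K$. For small $r$, apply \eqref{eq:C} with the least sufficiently large multiple $k$ of the period for which $\exp(-2^k/\Gamma)\le r$. Then $e^{\Gamma k}$ is bounded by a power of $\log(1/r)$, so $\omega(K,r)=O(r^{2/3})$. The same holds for every body in the orbit of $K$, and \eqref{eq:rec} improves the bound to $O(r)$. By \eqref{eq:cap1}, the $i$-th area measures of these bodies have bounded densities. Every body in the orbit is homothetic to the image of another one. Thus all of them have $C^2$ support functions by Proposition~\ref{prop:rep}, and are of class $C^2_+$ by Lemma~\ref{lem:lower}.
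\end{proof}

\section{Convergence}\label{sec:conv}

We now prove Theorem~\ref{A}, treating $j\ge3$ and $j=2$ separately.

\subsection{Sections of Dimension at Least Three}

The idea is to replace a late iterate by a smooth body. The error is doubly exponentially small, so it remains negligible during the steps that Theorem~\ref{B} needs to make the smooth body round.

\begin{proof}[Proof of Theorem~\ref{A} for $j\ge3$]
By Lemma~\ref{lem:shape}(i) and Theorem~\ref{C}, there is $\Gamma>0$ with the following property. For all large $k$, the body $\M^kK$ has a homothet $K_k$ of diameter one such that
\[
e^{-\Gamma k}B^n\subseteq K_k\subseteq B^n\qquad\text{and}\qquad\omega(K_k,r)\le\delta_k+e^{\Gamma k}r,
\]
where $\delta_k=\exp(-2^k/\Gamma)$.

Let $U_k$ be the set of rotations that move every unit vector by an angle less than $\delta_k$. Choose a smooth probability density $\varphi_k$ on $\mathrm{SO}(n)$, supported in $U_k$ and bounded by $C$ times the uniform density on $U_k$. Define $L_k$ by
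\[
h(L_k,\cdot)=\int_{\mathrm{SO}(n)}h(\vartheta K_k,\cdot)\,\varphi_k(\vartheta)\,d\vartheta .
\]
This support function is smooth and differs from that of $K_k$ by at most $\delta_k$. Also $e^{-\Gamma k}B^n\subseteq L_k\subseteq B^n$. Hence
\begin{equation}\label{eq:error}
\dist(K_k,L_k)\le2\delta_ke^{\Gamma k}.
\end{equation}
The measure $S_1(L_k,\cdot)$ is the corresponding average of rotated copies of $S_1(K_k,\cdot)$. By \eqref{eq:cap1}, its density is at most
\[
C\delta_k^{-m}\sup_uS_1(K_k,\SCap_{\delta_k}(u))\le C\,\omega(K_k,\delta_k)/\delta_k\le Ce^{\Gamma k}.
\]
So all radii of curvature of $L_k$ are at most $Ce^{\Gamma k}$. By \eqref{eq:trace} and Lemma~\ref{lem:lower}, those of $\M L_k$ lie between $C^{-1}e^{-n\Gamma k}$ and $Ce^{i\Gamma k}$. Thus $\Lambda(\M L_k)\le Ce^{2n\Gamma k}$.

Fix an integer $q\geq1$ with $\eta^qe^{2n\Gamma}<1$, where $\eta$ is taken from Theorem~\ref{B}. Every large integer can be written as $k+l+1$ with $qk\le l\le qk+q$. For such $k$ and $l$,
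\[
\Lambda(\M^{l+1}L_k)\le C\eta^le^{2n\Gamma k}\to0\qquad\text{as }k\to\infty.
\]
By \eqref{eq:lip} and \eqref{eq:error},
\[
\dist(\M^{k+l+1}K,B^n)\le2i^{l+1}\delta_ke^{\Gamma k}+\dist(\M^{l+1}L_k,B^n).
\]
The first term tends to zero by the choice of $\delta_k$, and the second by Lemma~\ref{lem:umbilic}.
\end{proof}

\subsection{Planar Sections}

Let $j=2$, so that $i=m$, $d=0$, and $\sigma=\det(D^2h|_{v^\perp})$. Denote by $Q=Q(u,v)$ the orthogonal projection onto $\{u,v\}^\perp$. Since $|Qw|^2=1-x^2$, formula \eqref{eq:rep1} reads
\begin{equation}\label{eq:planar}
D^2h(\M K,u)=\gamma\int p_0(\langle u,v\rangle)\,Q(u,v)\,\sigma(v)\,dv.
\end{equation}
The kernel is symmetric in $u$ and $v$. For continuous tangent vector fields $X$ and $Y$, put
\[
\mathcal Q(X,Y)=\gamma\iint p_0(\langle u,v\rangle)\langle Q(u,v)X(u),Y(v)\rangle\,du\,dv .
\]

\begin{lem}\label{lem:psd}
The form $\mathcal Q$ is positive semidefinite.
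\end{lem}

\begin{proof}
Define $G$ by $G(0)=0$ and $G'=p_0-t/2$. By \eqref{eq:k2}, $G''=\frac12+tI_0$. Hence $G=\sum_{l\geq1}G_lt^l$ with $G_l\ge0$. For $y\in u^\perp$, $z\in v^\perp$, and $t=\langle u,v\rangle\in(-1,1)$, we have
\begin{align*}
p_0\langle Qy,z\rangle&=p_0\langle y,z\rangle+tI_0\langle y,v\rangle\langle z,u\rangle\\
&=G'\langle y,z\rangle+G''\langle y,v\rangle\langle z,u\rangle+\tfrac12\big(t\langle y,z\rangle-\langle y,v\rangle\langle z,u\rangle\big)\\
&=\sum_lG_l\big\langle\partial_y(u^{\otimes l}),\partial_z(v^{\otimes l})\big\rangle+\tfrac12\langle u\wedge y,v\wedge z\rangle .
\end{align*}
Each term contributes a non-negative multiple of a squared norm to $\mathcal Q(X,X)$. We may integrate termwise, because the partial sums are bounded by $C|y||z|(1-t^2)^{-1/2}$, which is integrable for $n\geq3$.
\end{proof}

The next proof uses a matrix version of the symmetrization behind Picone's inequality and the Schur test.

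\begin{thm}\label{thm:planar}
If $K\in\K^n_n$ and $\M_2K$ is homothetic to $K$, then $K$ is a ball.
\end{thm}

\begin{proof}
Let $\M K$ be a translate of $\lambda K$, and write $W_l=W_l(K)$. Comparing mean widths gives $\lambda=W_m/W_1$. By Theorem~\ref{C}, $K$ is of class $C^2_+$. Let $H(u)$ be the restriction of $D^2h(K,u)$ to $u^\perp$. For $z\in\R^n$, define vector fields by $Z(u)=z-\langle z,u\rangle u$, $Y=H^{-1}Z$, and $X=\sigma Y$.

By symmetry of the kernel and \eqref{eq:planar},
\[
0\le\frac\gamma2\iint p_0\,\sigma(u)\sigma(v)\,\big|Q\big(Y(u)-Y(v)\big)\big|^2\,du\,dv
=\lambda\int\langle X,Z\rangle\,du-\mathcal Q(X,X).
\]
Applying \eqref{eq:planar} to $B^n$ shows that $\mathcal Q(X,Z)=\int\langle X,Z\rangle\,du$ and $\mathcal Q(Z,Z)=\int|Z|^2du$. By Lemma~\ref{lem:psd}, we have $\mathcal Q(X-sZ,X-sZ)\geq0$ for every $s\in\R$. Consequently,
\[
\lambda\int\langle X,Z\rangle\,du\ge2s\int\langle X,Z\rangle\,du-s^2\int|Z|^2du .
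\]
Let $z$ run through an orthonormal basis of $\R^n$. The terms $|Z|^2$ sum to $m$. The terms $\langle X,Z\rangle$ sum to $\sigma\tr H^{-1}=\sigma_{m-1}(H)$, whose mean over the sphere is $mW_{m-1}$. Choosing $s=W_{m-1}$, we obtain $\lambda\ge W_{m-1}$. Therefore
\[
W_m\ge W_1W_{m-1}\ge W_1W_m^{(m-1)/m}.
\]
This means that $W_m\ge W_1^m$, which forces $K$ to be a ball.
\end{proof}

To pass from fixed points to convergence, we use the class reduction argument of \cite{Sch87,Lutwak}; see also \cite{OS,OM}.

\begin{proof}[Proof of Theorem~\ref{A} for $j=2$]
For $K,L\in\K^n_n$, formula \eqref{eq:GW} gives
\[
\mathcal B(K,L):=V(\M K,L[n-1])=C\iint g_2(\langle u,v\rangle)\,S_m(K,du)\,S_m(L,dv),
\]
so $\mathcal B$ is symmetric. By Lemma~\ref{lem:kernels}, the bounded function $g_2$ is an affine function minus a power series with non-negative coefficients. Each kernel $\langle u,v\rangle^l$ is positive semidefinite. Hence $\iint g_2\,d\mu\,d\mu\le0$ for every signed measure $\mu$ that annihilates affine functions. Take for $\mu$ the difference of $S_m(K,\cdot)$ and $S_m(L,\cdot)$, both normalized to have mass one. The inequality of arithmetic and geometric means then gives
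\begin{equation}\label{eq:lorentz}
\mathcal B(K,L)^2\ge\mathcal B(K,K)\,\mathcal B(L,L).
\end{equation}

Put $\psi(K)=V_n(\M K)/V_n(K)^{n-1}$. By symmetry, $V_n(\M K)=V(\M^2K,K[n-1])$. So Minkowski's inequality gives $\psi(\M K)\le\psi(K)$, with equality only if $\M^2K$ is homothetic to $K$. By Lemma~\ref{lem:shape}(iii), the sequence $\dist(\M^kK,B^n)$ is bounded. By Blaschke's selection theorem, the orbit of $K$ is thus relatively compact with respect to $\dist$. It suffices to show that each of its limit points $L$ is a ball.

Both $\M$ and $\psi$ are continuous with respect to $\dist$, so $\psi(\M L)=\psi(L)$. Hence $\M^2L$ is homothetic to $L$. After rescaling $L$, we may assume that it is a translate. For $L'=\M L$, we then have
\[
V_n(L)=\mathcal B(L',L)=\mathcal B(L,L')=V_n(L').
\]
By Minkowski's inequality, $\mathcal B(L,L)=V(L',L[n-1])$ and $\mathcal B(L',L')=V(L,L'[n-1])$ are at least this common value. By \eqref{eq:lorentz}, equality must hold, so $L'$ is homothetic to $L$. Theorem~\ref{thm:planar} shows that $L$ is a ball.
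\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:umbilic}]
Normalize $L_k$ to have mean width two and Steiner point at the origin. These bodies are uniformly bounded, and the integral of $\tr D^2h(L_k,\cdot)$ does not depend on $k$. The trace-free part of $D^2h(L_k,\cdot)$ on the tangent space is bounded by $C\Lambda(L_k)\tr D^2h(L_k,\cdot)$, so it tends to zero in $L^1$. Hence every uniform limit $h$ of a subsequence of the support functions satisfies $\nabla^2h=\frac1m(\Delta h)\,\mathrm{Id}$ on the sphere, in the sense of distributions. Taking the divergence twice gives $\Delta(\Delta+m)h=0$. So $h$ is the sum of a constant and a linear function, and the normalization forces $h=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernels}]
Write $P=1-2\rho t+\rho^2=(\rho-t)^2+1-t^2$. Positivity and monotonicity are clear. The growth bound follows from the substitution $\rho=t+s\sqrt{1-t^2}$. The Taylor coefficients of $I_0$ are positive by the binomial series.

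Integrating $\partial_\rho(P^{-j/2})$ and $\partial_\rho(\rho P^{-j/2})$ over $(0,\infty)$ gives
\[
jI_1=1+jtI_0\qquad\text{and}\qquad(j-1)I_2-I_0=(j-2)tI_1 .
\]
The latter is the first identity in \eqref{eq:k1}. For $l=0,1$, integration by parts yields
\[
(1-t^2)I_l'=(j+2)\int_0^\infty\rho^{l+1}\frac{P-(\rho-t)^2}{P^{(j+4)/2}}\,d\rho=(j-l)I_{l+1}+(l+1)tI_l .
\]
For $l=1$, this is the second identity in \eqref{eq:k1}. For $l=0$, it gives the first identity in \eqref{eq:k2}. The inequality in \eqref{eq:k1} is the Cauchy--Schwarz inequality $I_1^2\le I_0I_2$.

Finally, differentiating \eqref{eq:berg} gives $(1-t^2)g_j'''=(j+1)tg_j''-\ell$. Thus $g_j''+\ell I_0$ is a multiple of $(1-t^2)^{-(j+1)/2}$. Being bounded at $t=-1$, it vanishes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:caps}]
The closed convex hull of $F_r(K,u)$ has the same support function as $K$ on $\SCap_r(u)$, and hence the same area measures there. Applying \eqref{eq:firey} to it gives \eqref{eq:cap1}.

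For \eqref{eq:cap2}, translate $K$ so that $o\in F(K,u)$. The function $\phi(y)=h(K,u+y)$ on $u^\perp$ is convex and non-negative, with $\phi(o)=0$. The points of $F(K,u+y)$ are $z+(\phi(y)-\langle z,y\rangle)u$, where $z$ is a subgradient of $\phi$ at $y$. Therefore
\[
\diam F_r(K,u)\le\frac Cr\max_{|y|\le2r}\phi(y).
\]
Let $\bar\phi(s)$ be the mean of $\phi$ over the sphere $|y|=s$. As $\phi$ is non-negative and subharmonic, the maximum above is at most $C\bar\phi(3r)$. Since $\bar\phi$ is convex and $\bar\phi(0)=0$, the divergence theorem gives
\[
\bar\phi(3r)\le3r\,\bar\phi'(3r+)=Cr^{2-m}\,\Delta\phi(\{|y|\le3r\}).
\]
For smooth bodies, $\Delta\phi(y)\le\tr D^2h(K,u+y)$. By approximation, the measure $\Delta\phi(\{|y|\le3r\})$ is therefore at most $CS_1(K,\SCap_{4r}(u))$ in general. This proves \eqref{eq:cap2}.
\end{proof}

\end{document}
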